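\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{procedure}{Procedure}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\PM}{\mathcal P(\mathcal M)}
\newcommand{\FF}{\mathbb F}
\newcommand{\eul}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ex}{\mathbb E}
\DeclareMathOperator{\rank}{Rank}
\newcommand{\coff}{c_{\mathrm{off}}}
\newcommand{\cobl}{c_{\mathrm{obl}}}
\newcommand{\calm}{c_{\mathrm{alm}}}
\newcommand{\aobl}{\alpha_{\mathrm{obl}}}
\newcommand{\aalm}{\alpha_{\mathrm{alm}}}

\title{Tight Bounds for Stochastic Selection\\ with $k$-wise Independent Priors}
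\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study contention resolution and prophet inequalities on matroids of rank $r$ when the prior is only $k$-wise independent. Dughmi, Kalayci and Patel settled the case $k=2$ up to constant factors. For larger $k$ they conjectured that the optimal balance ratio is of order $k/r$, and they left the prophet inequality open without a conjectured answer.

We resolve both problems for all $2\le k\le r$, determining the reciprocal of each optimal ratio up to an \emph{additive} constant. The optimal offline balance ratio is $1/(r/k+O(1))$, and a ratio of $\Omega(k/r)$ is achievable online against the almighty adversary. The optimal competitive ratio for prophet inequalities is $1/(\ln(r/k)+O(1))$, against either the oblivious or the almighty adversary. Our algorithms rest on a decomposition of an arbitrary matroid after which a union bound over circuits suffices to analyze the greedy algorithm.

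We then consider matroids representable over a given field $\FF_q$. Their optimal balance ratio is $\Theta\big(\frac kr(1+\log_q\frac rk)\big)$, both offline and online. For binary matroids this closes a logarithmic gap that was open even for $k=2$. For prophet inequalities, the field does not affect the leading term.
\end{abstract}

\section{Introduction}

Contention resolution schemes and prophet inequalities are two basic tools for choosing a feasible set from random inputs. When the constraint is a matroid and the inputs are mutually independent, both lose only a constant factor \cite{CVZ,FSZ,KW,LS}. When the inputs are arbitrarily correlated, no constant-factor prophet inequality exists even for a single choice \cite{HK}. A natural way to interpolate is to assume \emph{$k$-wise independence}, which constrains every group of $k$ inputs and leaves larger groups free.

Most of what is known concerns $k=2$. Caragiannis, Gravin, Lu and Wang \cite{CGLW} obtained a constant-factor single-choice prophet inequality for pairwise independent values, and Abdallah and Wajc \cite{AW} recently narrowed the range of the optimal constant. Gupta, Hu, Kehne and Levin \cite{GHKL} obtained constant factors for uniform, laminar, transversal and regular matroids. They also determined the optimal single-item contention resolution scheme for every $k$.

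General matroids behave differently. Dughmi, Kalayci and Patel \cite{DKP} proved that, for pairwise independent priors and rank $r$, the optimal balance ratio lies between $\frac1{4r}$ and $\frac3r$, and the optimal competitive ratio is $\Theta(1/\log r)$. For binary matroids they bounded the balance ratio by $O(\log r/r)$. Their algorithms apply for every $k\geq 2$ but do not improve with $k$, and their hard distributions are specific to $k=2$. We know of no earlier impossibility result for $k\ge3$ that decays with the rank. They posed the following question.

\begin{question}[\cite{DKP}]
How do the optimal ratios for matroids depend on $k$ and $r$? In particular, is the optimal balance ratio of order $k/r$?
\end{question}

We answer this question for the whole range $2\le k\le r$. Let $\coff\ge\cobl\ge\calm$ be the best balance ratios that can be guaranteed for all matroids of rank at most $r$ and all $k$-wise independent priors. The subscripts refer to offline schemes and to online schemes facing the oblivious or the almighty adversary. Let $\aobl\ge\aalm$ be the corresponding competitive ratios for prophet inequalities. A superscript $q$ restricts attention to matroids representable over $\FF_q$.

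\begin{theorem}[Contention resolution]\label{thm:crs}
For all $2\le k\le r$:
\begin{enumerate}[label=(\alph*)]
\item $\frac rk\le \frac1{\coff}\le\frac rk+30$.
\item $\frac1{\cobl}\le \frac rk+30\ln\frac rk+127$.
\item $\frac{k}{4r+6k}\le \calm\le\frac{k-1/2}{r}$. If $3\le k\le r/3$, then also $\calm\ge\frac kr\big(1-2k^{-1/3}-\frac{3k}{2r}\big)$.
\end{enumerate}
\end{theorem}

So the conjecture of \cite{DKP} holds in all three models. When $k=o(r)$, the optimal ratio is $(1-o(1))k/r$ both offline and against the oblivious adversary. Against the almighty adversary, the same is true if and only if, in addition, $k\to\infty$.

\begin{theorem}[Prophet inequalities]\label{thm:pi}
For all $2\le k\le r$,
\[
\ln\frac rk\;\le\;\frac1{\aobl}\;\le\;\frac1{\aalm}\;\le\;\ln\frac rk+11 .
\]
Moreover, for every prime power $q$ we have $1/\aobl^q\ge\ln\frac rk-\ln\ln\frac rk-O(1)$ as $r/k\to\infty$.
\end{theorem}

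In particular, each of the two problems admits a constant factor on all matroids if and only if $k=\Omega(r)$. The leading constants in these theorems are new even for $k=2$.

\begin{theorem}[Contention resolution over a fixed field]\label{thm:field}
For all $2\le k\le r$ and every prime power $q$, both $\coff^q$ and $\calm^q$ are $\Theta\big(\frac kr\,(1+\log_q\frac rk)\big)$, with absolute implied constants. If $r\to\infty$ and $k=r^{o(1)}$, then for $q=2$,
\[
\coff^q=(1+o(1))\,\frac{\lfloor k/2\rfloor\log_2 r}{r}.
\]
\end{theorem}

Our impossibility results build on three ideas from \cite{DKP}: random linear maps, labeled copies of vectors, and randomly nested subspaces. We add a way to obtain a set whose membership events are exactly $k$-wise independent, which is the step identified there as missing. Our algorithms follow Feldman, Svensson and Zenklusen \cite{FSZ} in running the greedy algorithm on the minors of a chain. We choose the chain differently, so as to control the \emph{expected number} of circuits through each element. This quantity, restricted to short circuits, is determined by $k$-wise independence.

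The theorems concern achievable ratios, and we do not claim that the algorithms attaining the sharp constants are efficient. Remark~\ref{rem:efficient} gives an efficient $\Omega(k/r)$-balanced scheme.

\subsection*{How to Read this Paper}
Section~\ref{sec:prelim} fixes the models, and Section~\ref{sec:overview} explains the ideas informally. Section~\ref{sec:recipe} contains the construction shared by all of our hard instances. Theorems~\ref{thm:crs}, \ref{thm:pi} and~\ref{thm:field} are proved in Sections~\ref{sec:crs}, \ref{sec:pi} and~\ref{sec:field}, each starting with the impossibility result. Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Notation and Terminology}
Throughout, $2\le k\le r$ are integers and $u=r/k$. We write $H_d=\sum_{j=1}^d1/j$ and $y_+=\max(y,0)$. For a vector $\mu$ and an index set $S$, let $\mu(S)=\sum_{e\in S}\mu_e$ and $\mu^S=\prod_{e\in S}\mu_e$.

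Random variables are \emph{$k$-wise independent} if any $k$ or fewer of them are mutually independent. A random set $A$ is $k$-wise independent with marginals $\mu$ if $\Pr[S\subseteq A]=\mu^S$ whenever $|S|\le k$. The \emph{$p$-sample} $A_p$ retains each element of $A$ independently with probability $p$. It is $k$-wise independent with marginals $p\mu$. A family of vectors is \emph{$k$-wise linearly independent} if any $k$ or fewer of its members are linearly independent.

\subsection{Matroid Theory}
All matroids $\M=(E,\I)$ are finite. We write $\M|S$ for restriction, $\M/S$ for contraction, and $\oplus$ for direct sum. The matroid polytope $\PM$ is the convex hull of the indicators of independent sets, and every $\mu\in\PM$ satisfies $\mu(S)\le\rank(S)$. We use three standard facts. If $I$ is independent and $I+e$ is not, then $I+e$ contains exactly one circuit. Every independent set of $(\M/S)\oplus(\M|S)$ is independent in $\M$. Minors and direct sums preserve representability over $\FF_q$.

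For a finite label set $L$, the matroid $\FF_q^r\times L$ has one element $(v,i)$ for each vector $v$ and label $i$, and this element is represented by $v$.

\subsection{Contention Resolution}
An instance consists of a matroid $\M$ and a known distribution of an \emph{active} set $A\subseteq E$ with marginals $\mu\in\PM$. We delete elements with $\mu_e=0$. A \emph{contention resolution scheme (CRS)} selects an independent subset of $A$. It is \emph{$c$-balanced} if it selects each $e$ with probability at least $c\mu_e$.

An offline scheme sees all of $A$. An online scheme (OCRS) learns whether an element is active when it arrives, and must decide on it at once. As in \cite{DKP}, the \emph{oblivious} adversary announces the arrival order in advance. The \emph{almighty} adversary chooses the order after seeing the input and the coins of the scheme, and the guarantee must hold for every element under every such strategy.

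\begin{theorem}[{Dughmi \cite[Theorem 3.6]{Dug}}]\label{thm:dughmi}
A distribution admits a $c$-balanced offline CRS if and only if $\Ex[\rank(A\cap F)]\ge c\,\mu(F)$ for every $F\subseteq E$.
\end{theorem}

\subsection{Prophet Inequalities}
Here the elements have nonnegative weights $w_e$ with finite means, drawn from a known joint distribution. A gambler sees the weights one at a time and irrevocably builds an independent set. The gambler is \emph{$\alpha$-competitive} if its expected weight is at least $\alpha$ times that of the prophet, who takes a maximum-weight independent set. The two adversaries are as above. Each of the ratios $c$ and $\alpha$ in the introduction is the infimum, over instances, of the best ratio achievable on the instance.

\subsection{A Second Moment Lemma}
\begin{lemma}\label{lem:moment}
Let $X$ be a sum of pairwise independent indicators with $\Ex X\le\nu$, and let $a,\nu>0$. Then
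\[
\Pr[|X-\Ex X|\ge a]\le\frac{\nu}{a^2},\qquad \Ex(X-\nu-a)_+\le\frac{\nu}{4a},\qquad \Ex\big[X\cdot\one[X>2\nu]\big]\le2 .
\]
\end{lemma}
\begin{proof}
The variable $Y=X-\Ex X$ has $\Ex Y^2\le\nu$. The first bound is Chebyshev's inequality. The second follows from $(Y-a)_+\le Y^2/(4a)$. For the third, $X>2\nu$ implies $Y>\nu$, and hence $X\le2Y\le2Y^2/\nu$.
\end{proof}

\section{Overview of Technical Results}\label{sec:overview}

\subsection{A Recipe for $k$-wise Independent Vector Families}
A random linear map turns $k$-wise linearly independent vectors into $k$-wise independent uniform vectors. If we give each of them its own label, the resulting set is not $k$-wise independent, because two elements with the same label exclude each other. In \cite{DKP} this is repaired for $k=2$ by mixing in a second distribution. We instead start from a fully independent set, and replace a vector only when it is the sole active element with its label. No group of $k$ labels can detect the replacement. When there are many labels, each rarely used, almost every active element can be replaced.

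\subsection{Contention Resolution on Matroids}
With this recipe we can place almost all of about $r$ active elements in a subspace of dimension $k$. This rules out a balance ratio above $k/r$.

For the converse, we sample the active set down to about $k$ elements, so that only circuits of size at most $k$ matter. Each such circuit is active with the same probability as under full independence. A direct union bound can nevertheless fail, because an element may lie in too many circuits. We therefore contract a flat that minimizes a potential defined by the generating polynomial of the independent sets. Minimality bounds the total probability of all circuits through each remaining element, and we recurse inside the flat.

\subsection{Prophet Inequalities on Matroids}
The hard instance hides $d\approx r/k$ independent blocks of dimension $k$, which die one at a time in random order. While $j$ blocks are alive, each of them offers a basis of elements of weight $1/j$. The prophet takes the last offer of every block and earns $kH_d$. The gambler's expected reward equals the expected number of elements it takes from the last surviving block, which is at most $k$.

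For the algorithm, consider the expected rank of the elements above a threshold. As the threshold grows, this quantity falls from at most $r$ to $k$, and the best single threshold loses a factor of $1+\ln(r/k)$ on this range. Beyond it the prophet takes at most $k$ elements in expectation, and our OCRS recovers a constant fraction of their weight.

\subsection{Exploiting a Small Field}
Over $\FF_q$, a subspace of dimension $t$ has only $q^t$ points. On the other hand, in a set without short circuits, different subsets of size $\lfloor k/2\rfloor$ have different sums. Comparing the two counts, as in the Hamming bound for codes, shows that a sample of size $\Omega(k\log_q(r/k))$ is still nearly independent. This holds only on average over elements, so we serve the exceptional elements with a second scheme.

\section{A Recipe for $k$-wise Independent Vector Families}\label{sec:recipe}

\subsection{Linearly Independent Families}
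We need a small variant of the Gilbert--Varshamov argument (see \cite{MS}).

\begin{lemma}\label{lem:code}
Let $n,b\ge k$ be integers. Suppose that either
\begin{enumerate}[label=(\roman*)]
\item $b=k$ and $q>2\binom n{k-1}$, or
\item $b\ge k\big(1+\log_q(\eul n/k)\big)$.
\end{enumerate}
Then there is a $k$-wise linearly independent sequence $g_1,\dots,g_n\in\FF_q^b$ in which any $b$ consecutive vectors form a basis.
\end{lemma}
\begin{proof}
In both cases $\binom n{k-1}q^{k-1}<q^b/2$; in case (ii) we use $\binom n{k-1}<(\eul n/k)^k$. Choose the vectors one at a time. The next vector must avoid the span of every set of at most $k-1$ earlier vectors, which excludes fewer than $q^b/2$ points. It must also avoid the span of the (at most) $b-1$ vectors just before it, which excludes at most $q^b/2$ points. So a choice is always available.
\end{proof}

\subsection{Unordered $k$-wise Independent Families}

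\begin{procedure}[Planting]\label{proc:plant}
The input is a label set $L$, rates $z_i\in[0,1]$ for $i\in L$, a finite-dimensional space $W$ over $\FF_q$, and a \emph{planting rule}.
\begin{enumerate}[label=(\arabic*)]
\item For each $i\in L$, draw $Z_i\subseteq\FF_q^r$ by including each vector with probability $z_i/q^r$, all independently. Let $J=\{i:|Z_i|=1\}$.
\item The planting rule sees only $J$ and its own independent randomness. It outputs a set $J'\subseteq J$ and a $k$-wise linearly independent family $(\sigma_i)_{i\in J'}$ in $W$.
\item Draw a uniformly random linear map $R:W\to\FF_q^r$, independently of everything else.
\item Let $A_i=\{R\sigma_i\}$ for $i\in J'$, and $A_i=Z_i$ otherwise. Output $A=\{(v,i):v\in A_i\}$.
\end{enumerate}
An element of $A$ is \emph{planted} if its label is in $J'$, and \emph{stray} otherwise.
\end{procedure}

\begin{lemma}\label{lem:plant}
Procedure~\ref{proc:plant} has the following properties.
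\begin{enumerate}[label=(\alph*)]
\item The set $A$ is $k$-wise independent, and $(v,i)$ has marginal $z_i/q^r$.
\item For every label $i$, $\Ex\big[|A_i|\cdot\one[i\notin J]\big]\le z_i^2$.
\item The map $R$ is injective with probability at least $1-q^{\dim W-r}/(q-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition on all the sizes $|Z_i|$ and on the randomness of the rule. This fixes $J'$ and the vectors $\sigma_i$. The sets $Z_i$ are now independent, and each is uniform among the subsets of its size. Fix a set $K$ of at most $k$ labels. The vectors $\sigma_i$ with $i\in K\cap J'$ extend to a basis of $W$, so their images under $R$ are independent and uniform (this is the observation used in \cite{DKP}). These images are also independent of the sets $Z_i$. Hence $(A_i)_{i\in K}$ and $(Z_i)_{i\in K}$ have the same conditional distribution, and so the same distribution. Any $k$ elements involve at most $k$ labels, which proves (a).

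For (b), note that given $v\in Z_i$, the set $Z_i$ has another member with probability at most $z_i$, and sum over $v$. For (c), note that $W$ has fewer than $q^{\dim W}/(q-1)$ one-dimensional subspaces, and each lies in the kernel with probability $q^{-r}$.
\end{proof}

\section{$k$-wise Independent Contention Resolution on Matroids}\label{sec:crs}

This section proves Theorem~\ref{thm:crs}.

\subsection{Limits of $k$-wise Independent Contention Resolution}\label{sec:crs-limit}
Let $N\ge r$. Run Procedure~\ref{proc:plant} with $L=[N]$ and $z_i=r/N$, and restrict the output to $E=(\FF_q^r\setminus\{0\})\times[N]$. Every marginal equals $r/(Nq^r)\le r/|E|$. By symmetry, a uniformly random basis contains each element of $E$ with probability $r/|E|$, so the marginals lie in the matroid polytope. They sum to $r(1-q^{-r})$. Whatever the planting rule, a $c$-balanced scheme must therefore satisfy
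\begin{equation}\label{eq:limit}
c\cdot r(1-q^{-r})\le\Ex[\rank(A)].
\end{equation}

\begin{theorem}\label{thm:crs-limit}
We have $\coff\le k/r$ and $\calm\le(k-\frac12)/r$.
\end{theorem}
\begin{proof}
Take a prime $q>2\binom N{k-1}$ and vectors $g_1,\dots,g_N\in W=\FF_q^k$ from Lemma~\ref{lem:code}(i). Plant $\sigma_i=g_i$ for every $i\in J$. The set $P$ of planted elements has rank at most $k$. By Lemma~\ref{lem:plant}(b), the expected number of stray elements is at most $r^2/N$. Thus $\Ex[\rank(A)]\le k+r^2/N$. Letting $N\to\infty$ in \eqref{eq:limit}, so that $q\to\infty$ as well, proves the first claim.

Now consider an online scheme for the same instance, and fix its coins. Let $K\subseteq A$ be the set of elements that it selects under \emph{every} arrival order. An almighty adversary who targets $e$ can have $e$ rejected whenever $e\notin K$. A $c$-balanced scheme therefore has $c\cdot r(1-q^{-r})\le\Ex|K|$.

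Let $T\subseteq E$ be the set of elements that the scheme selects if they arrive first and are active. Then $K\subseteq A\cap T$. Suppose that there is no stray element, so that $\rank(A)\le k$ and $|K|\le k$. If $|K|=k$, then $K=P\cap T$: otherwise, presenting an element of $(P\cap T)\setminus K$ first would make the scheme select $k+1$ elements. Hence
\[
\Ex|K|\le k-1+\Pr[|P\cap T|=k]+r\cdot r^2/N .
\]
Given the coins and $R$, the variable $|P\cap T|$ is binomial, with at most $N$ trials and success probability at most $r/N$. By Le Cam's inequality \cite{LeC}, a binomial with parameters $n$ and $\pi$ is within total variation distance $n\pi^2$ of a Poisson variable. A Poisson variable equals $k$ with probability at most $k^k\eul^{-k}/k!<\frac12$. So $\Ex|K|\le k-\frac12+(r^2+r^3)/N$, and we again let $N\to\infty$.
\end{proof}

\subsection{A Decomposition with Few Circuits}
The next lemma is our main algorithmic tool. Its recursive form is that of the chain decomposition of \cite{FSZ}. Its proof gives each independent set $I$ a weight $x^I$; Aminian, Niazadeh and Nuti \cite{ANN} use such weights in a different way, to design schemes for product distributions.

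\begin{lemma}\label{lem:chain}
Let $\mu\in\PM$ have positive coordinates. There is a loopless matroid $\M'$ on $E$, which is a direct sum of minors of $\M$, such that every independent set of $\M'$ is independent in $\M$, and
\begin{equation}\label{eq:circuits}
\sum_{\substack{C\text{ circuit of }\M'\\ e\in C}}p^{|C|-1}\mu^{C-e}\;\le\;\frac{3p}2\qquad\text{for all }e\in E\text{ and }0\le p\le\tfrac13 .
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $|E|$, the empty case being trivial. Since $\mu$ is positive, $\M$ has no loops, so $\rank(E)\geq 1$. Let $x=\frac23\mu$. For a minor $\N$ of $\M$ and a set $S\subseteq E$, define
\[
\Psi(\N)=\sum_{I\text{ independent in }\N}x^I,\qquad\qquad \Phi(S)=2^{\rank(S)}\,\Psi(\M/S).
\]
Replacing $S$ by its span does not change $\Phi(S)$, so some flat $S$ minimizes $\Phi$ over all subsets of $E$. We have $S\ne E$, because $\frac23<\ln2$ gives
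\[
\Phi(\emptyset)\le\prod_{e\in E}(1+x_e)\le\exp\big(\tfrac23\rank(E)\big)<2^{\rank(E)}=\Phi(E).
\]
Let $\N=\M/S$, which is loopless. For every independent set $T$ of $\N$, the inequality $\Phi(S\cup T)\ge\Phi(S)$ says that
\begin{equation}\label{eq:minimal}
\Psi(\N/T)\ge2^{-|T|}\,\Psi(\N).
\end{equation}

Fix $e\in E\setminus S$, and let $\mathcal T=\{C-e: C\text{ is a circuit of $\N$ containing }e\}$. If $I$ is independent in $\N$, then $I$ contains exactly one member of $\mathcal T$ when $I+e$ is dependent, and none otherwise. In particular, no independent set of $\N/e$ contains a member of $\mathcal T$. The independent sets that contain a given $T\in\mathcal T$ have total weight $x^T\Psi(\N/T)$. Therefore
\[
\sum_{T\in\mathcal T}x^T\,\Psi(\N/T)\le\Psi(\N)-\Psi(\N/e).
\]
Applying \eqref{eq:minimal} on both sides and dividing by $\Psi(\N)$ gives $\sum_{T\in\mathcal T}3^{-|T|}\mu^T\le\frac12$. Every $T\in\mathcal T$ is nonempty, so $p^{|T|}\le3p\cdot3^{-|T|}$ for $p\le\frac13$. This proves \eqref{eq:circuits} for the elements and circuits of $\N$.

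Finally, apply the induction hypothesis to $\M|S$ and the restriction of $\mu$, and let $\M'=\N\oplus(\M|S)'$. Every circuit of $\M'$ lies in one summand, so \eqref{eq:circuits} holds for all $e$. Independent sets of $\M'$ are independent in $(\M/S)\oplus(\M|S)$, and hence in $\M$.
\end{proof}

\subsection{An OCRS against the Almighty Adversary}

\begin{procedure}[Sampled greedy with rate $p\le\frac13$]\label{proc:greedy}
Let $\M'$ be given by Lemma~\ref{lem:chain}. Retain each active element independently with probability $p$. Select a retained element if the selected set remains independent in $\M'$.
\end{procedure}

Call an element of $A_p$ \emph{safe} if it lies in no circuit of $\M'|A_p$, and \emph{unsafe} otherwise. Procedure~\ref{proc:greedy} selects every safe element, under every arrival order.

\begin{theorem}\label{thm:ocrs}
Let $A$ be $k$-wise independent with marginals $\mu\in\PM$, and let $m=\mu(E)$. For a suitable $p$, every element $e$ is retained and safe with probability at least $\frac k{4m+6k}$, given $e\in A$. If $m\le r$ and $3\le k\le r/3$, another choice of $p$ gives probability at least $\frac kr\big(1-2k^{-1/3}-\frac{3k}{2r}\big)$.
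\end{theorem}
\begin{proof}
Condition on $e\in A$. We use only that $A-e$ is now $(k-1)$-wise independent with unchanged marginals. If $e$ is retained but unsafe, then either $|A_p-e|\ge k$, or $A_p-e$ contains $C-e$ for some circuit $C\ni e$ with $|C|\le k$. By \eqref{eq:circuits}, the second event has probability at most $3p/2$. The coin of $e$ is independent of $A_p-e$, so $e$ is retained and safe with probability at least
\[
p\Big(1-\frac{3p}2-\Pr\big[|A_p-e|\ge k\;\big|\;e\in A\big]\Big).
\]
By Markov's inequality, the last probability is at most $pm/k$. Taking $p=k/(2m+3k)$ gives the first claim.

For the second claim, let $\delta=k^{-1/3}$ and $p=(1-\delta)k/r$. Since $k\ge3$, the set $A_p-e$ is conditionally pairwise independent, and its expected size is at most $(1-\delta)k$. By Lemma~\ref{lem:moment}, the last probability is at most $k/(\delta k)^2=\delta$. The claim follows.
\end{proof}

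Together with Theorem~\ref{thm:crs-limit}, this proves Theorem~\ref{thm:crs}(c). The bound $\frac k{4m+6k}$ depends on the total mass $m$ and not on the rank, and we will use this repeatedly.

\begin{remark}\label{rem:efficient}
The order $k/r$ can also be attained in polynomial time. Let $j=k-1$, and let $f$ be a $[0,1]$-valued set function. M\"obius inversion gives $f(X)=\sum_{T\subseteq X}a_T$ with $|a_T|\le2^{|T|}$. Dropping the terms with $|T|\ge j$ causes no error when $|X|<j$. Otherwise the error is at most $1+\sum_{i<j}2^i\binom{|X|}i\le3^j\binom{|X|}j$. If $X$ is $j$-wise independent and $\Ex|X|\le j/100$, the expected error is at most $(3j/100)^j/j!<0.1$. So $\Ex f(X)$ is within $0.2$ of its value under the product distribution with the same marginals.

For product distributions with marginals in $p\cdot\PM$, the efficient greedy OCRS of \cite{FSZ} guarantees that each element can be selected under every order with probability at least $1-p-\varepsilon$, for any fixed $\varepsilon>0$. Apply the estimate to this event, with $X=A_p-e$ conditioned on $e\in A$ and with $p=\frac{k-1}{100r}$. It shows that running their scheme on $A_p$ is $\frac{k-1}{200r}$-balanced.
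\end{remark}

\subsection{Optimal Offline and Oblivious Schemes}

\begin{lemma}\label{lem:rank}
Let $A$ be $k$-wise independent with marginals $\mu\in\PM$. For every $F\subseteq E$, with $m=\mu(F)$,
\[
\Ex[\rank(A\cap F)]\ge\frac m{m/k+30}.
\]
\end{lemma}
\begin{proof}
By restricting the matroid, we may assume that $F=E$. Let $v=m/k$. If $v\le6$, Theorem~\ref{thm:ocrs} gives the lower bound $m/(4v+6)\ge m/(v+30)$.

Suppose that $v>6$, and let $p=2k/m<\frac13$. Let $S$ be a uniformly random $k$-subset of $A$ if $|A|\ge m/2$, and let $S=\emptyset$ otherwise. Lemma~\ref{lem:moment} gives $\Ex|S|\ge k(1-4/m)$. A set $C$ with $|C|\le k$ lies in $S$ with probability at most $p^{|C|}\mu^C$, and larger sets never do. Every circuit of $\M'$ has at least two elements. So, by \eqref{eq:circuits}, the expected number of circuits of $\M'$ inside $S$ is at most
\[
\frac12\sum_{e\in E}p\mu_e\cdot\frac{3p}2=\frac{3k^2}m .
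\]
Deleting one element from each of these circuits leaves an independent set. Since $k\ge2$, we obtain $\Ex[\rank(A)]\ge k-5k^2/m$. Hence
\[
\frac m{\Ex[\rank(A)]}\le\frac{v^2}{v-5}=v+5+\frac{25}{v-5}\le v+30. \qedhere
\]
\end{proof}

Theorem~\ref{thm:crs}(a) follows from Lemma~\ref{lem:rank} and Theorems~\ref{thm:dughmi} and~\ref{thm:crs-limit}. For part (b) we use the standard duality between contention resolution and weight maximization \cite{CVZ,LS,Dug}.

\begin{proof}[Proof of Theorem~\ref{thm:crs}(b)]
Fix the instance and the order. There are finitely many deterministic online schemes. By the minimax theorem and scaling, it suffices to prove the following: if $y\in\mathbb R_{\ge0}^E$ and no online scheme collects expected $y$-weight more than $1$, then $\sum_ey_e\mu_e\le u+30\ln u+127$.

Let $F_t=\{e:y_e\ge t\}$ and $m(t)=\mu(F_t)\le r$. The greedy algorithm on $F_t$ collects at least $t\cdot\rank(A\cap F_t)$. Lemma~\ref{lem:rank} thus gives $t\,m(t)\le m(t)/k+30$, that is, $m(\frac1k+s)\le30/s$ for all $s>0$.

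In particular $m(2/k)\le30k$. By Theorem~\ref{thm:ocrs} there is a $\frac1{126}$-balanced OCRS on $F_{2/k}$, so these elements contribute at most $126$ to $\sum_ey_e\mu_e$. The other elements contribute at most
\[
\int_0^{2/k}m(t)\,dt\le r\Big(\frac1k+\frac1r\Big)+\int_{1/r}^{1/k}\frac{30}s\,ds=u+1+30\ln u. \qedhere
\]
\end{proof}

\section{$k$-wise Independent Prophet Inequalities on Matroids}\label{sec:pi}

This section proves Theorem~\ref{thm:pi}. As in \cite{DKP}, the weights in the hard instance grow along a random decreasing chain of subspaces. Our subspaces are sums of blocks, and each block behaves like the classical martingale examples for correlated prophet inequalities (see \cite{HK}).

\subsection{Construction of Weight Distribution and Arrival Order}
Fix integers $d\ge1$, $b\ge k$ and $s\ge2$ with $db\le r$, and let $n=ds^2b$. Suppose that $g_1,\dots,g_n\in\FF_q^b$ is a sequence as in Lemma~\ref{lem:code}. Cut it into $d$ consecutive segments $G_1,\dots,G_d$, each of length $s^2b$. Let $W=W_1\oplus\dots\oplus W_d$, where each \emph{block} $W_a$ is a copy of $\FF_q^b$ and carries its own copy of the sequence. Because the sum is direct, all $dn$ copied vectors together are $k$-wise linearly independent.

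There are $d$ \emph{levels}, and level $j$ has its own set $L_j$ of $N=8s^3b^2d^2$ labels. In Procedure~\ref{proc:plant}, a label of rate $z\le\frac12$ belongs to $J$ with probability at least $z(1-z)\ge z/2$. By continuity, we can give the labels in $L_j$ a common rate, at most $2sbj/N$, such that the binomial variable $n_j=|J\cap L_j|$ has mean exactly $sbj$.

\begin{procedure}[Weights and order on $\FF_q^r\times\bigcup_jL_j$]\label{proc:weights}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item Draw a uniformly random permutation $(a_1,\dots,a_d)$ of $[d]$, and let $B_j=\{a_1,\dots,a_j\}$.
\item Let $\Sigma_j$ be the list of the $s^2bj$ copies of vectors of $G_j$ in the blocks $W_a$ with $a\in B_j$. Sort it by position in $G_j$, breaking ties by the index $a$.
\item Run Procedure~\ref{proc:plant}. For each $j$, the planting rule assigns the first $\min(n_j,s^2bj)$ vectors of $\Sigma_j$ to the first that many labels of $J\cap L_j$.
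\item Give weight $1/j$ to the elements of $A$ with label in $L_j$. Elements outside $A$ have weight $0$.
\item Present the levels in the order $d,d-1,\dots,1$, with any fixed order inside each level.
\end{enumerate}
\end{procedure}

No copied vector is used twice, so the planting rule is valid. Each weight is a fixed multiple of a membership indicator, so the weights are $k$-wise independent by Lemma~\ref{lem:plant}(a). The arrival order is deterministic.

\subsection{Upper Bounding the Approximation Ratio}

\begin{lemma}[Prophet's reward]\label{lem:prophet}
Let $\delta=q^{db-r}/(q-1)$. The prophet's expected reward is at least $(1-\delta)(1-2/s)\,bH_d$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:moment}, $\Pr[n_j<bj]\le s/((s-1)^2bj)\le2/s$. If $n_j\ge bj$, then the first $b$ vectors of $G_j$ are planted in every block of $B_j$. In that case, take the $b$ corresponding elements from block $a_j$. Their vectors $\sigma_i$ form a basis of $W_{a_j}$, and their total weight is $b/j$. Different levels use different blocks, so the elements taken are independent whenever $R$ is injective. This event is independent of the variables $n_j$, and it has probability at least $1-\delta$ by Lemma~\ref{lem:plant}(c).
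\end{proof}

\begin{lemma}[Gambler's reward]\label{lem:gambler}
Every gambler has expected reward at most $b+H_d/s$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:moment} and~\ref{lem:plant}(b), the expected number of stray elements at level $j$ is at most
\[
\Ex(n_j-s^2bj)_++N\Big(\frac{2sbj}N\Big)^2\le\frac1{4(s-1)}+\frac1{2s}\le\frac1s .
\]
So the stray elements have total expected weight at most $H_d/s$.

Let $Y_{j,a}$ be the number of planted elements that the gambler selects at level $j$ and whose vector $\sigma_i$ lies in $W_a$. The selected vectors $R\sigma_i$ are linearly independent, and hence so are the corresponding $\sigma_i$. Thus $\sum_jY_{j,a}\le b$ for every block $a$.

Condition on the gambler's coins, the sets $Z_i$, the map $R$, and the sets $B_d,\dots,B_j$. These determine the planting and the weights at levels $d,\dots,j$, so they determine $Y_{j,a}$ for all $a$. Under this conditioning, $a_1$ is uniform on $B_j$. Therefore
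\[
\Ex[Y_{j,a_1}]=\Ex\Big[\frac1j\sum_{a\in B_j}Y_{j,a}\Big].
\]
The right side is the expected reward from planted elements at level $j$. Summing over $j$ shows that the expected reward from all planted elements is $\Ex\sum_jY_{j,a_1}\le b$.
\end{proof}

\begin{proof}[Proof of the impossibility results in Theorem~\ref{thm:pi}]
The two lemmas give
\begin{equation}\label{eq:ratio}
\frac1{\aobl}\ge\frac1{\aobl^q}\ge H_d\cdot\frac{(1-\delta)(1-2/s)}{1+H_d/(sb)} .
\end{equation}
First take $b=k$ and $d=\lfloor u\rfloor$. By Lemma~\ref{lem:code}(i), the construction works for all large $q$, and $\delta\le1/(q-1)$. Letting $q\to\infty$ and then $s\to\infty$ gives $1/\aobl\ge H_{\lfloor u\rfloor}\ge\ln u$.

Now fix $q$, and let $u$ be large. Take $s=\lceil u\rceil$, $b=k\lceil1+\log_2(6u^3)\rceil$ and $d=\lfloor r/(2b)\rfloor$. Then $n\le rs^2/2\le2ku^3$, so Lemma~\ref{lem:code}(ii) applies. Also $\delta\le2^{-r/2}\le2^{-u}$ and $d=\Theta(u/\ln u)$. The right side of \eqref{eq:ratio} is thus $H_d-o(1)\ge\ln u-\ln\ln u-O(1)$.
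\end{proof}

\subsection{Optimal $k$-wise Independent Matroid Prophet Inequality}
Like the algorithm of \cite{DKP}, ours treats moderate and very large weights separately. For the large weights we use the reduction from prophet inequalities to contention resolution \cite{FSZ,GHKL}.

\begin{theorem}\label{thm:pi-alg}
Every matroid of rank at most $r$ with $k$-wise independent weights admits a $\frac1{\ln(r/k)+11}$-competitive algorithm against the almighty adversary.
\end{theorem}
\begin{proof}
For $t>0$, let $E_t=\{e:w_e\ge t\}$ and $\rho(t)=\Ex[\rank(E_t)]$. The prophet's expected reward is $\mathrm{OPT}=\int_0^\infty\rho(t)\,dt$, which we may assume is positive. The function $\rho$ is nonincreasing and left-continuous, and $t\rho(t)$ tends to $0$ at both ends of $(0,\infty)$. So $\Gamma=\max_{t>0}t\rho(t)$ is attained. Our first algorithm runs greedily on $E_t$ for a maximizing $t$. It selects a basis of $E_t$ under every order, and so earns at least $\Gamma$ in expectation.

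Let $\tau=\Gamma/k$. Since $\rho(t)\le\min(r,\Gamma/t)$, we have
\[
\rho(\tau)\le k\qquad\text{and}\qquad\int_0^\tau\rho(t)\,dt\le\Gamma\,(1+\ln u).
\]
Let $O$ be a maximum-weight basis of $E_\tau$, with ties broken in a fixed way, and let $\Gamma'=\Ex[w(O)]$. For $t\ge\tau$ we have $|O\cap E_t|=\rank(E_t)$, so $\int_\tau^\infty\rho(t)\,dt\le\Gamma'$. The vector $\mu_e=\Pr[e\in O]$ lies in $\PM$ and has total mass $\rho(\tau)\le k$.

Our second algorithm declares an arriving element $e$ active with probability $\Pr[e\in O\mid w_e]$, using an independent coin. It runs the scheme of Theorem~\ref{thm:ocrs} on the active elements. Given $w_e$ and the event that $e$ is active, the other active elements form a $(k-1)$-wise independent set with marginals $\mu$. This is all that the proof of Theorem~\ref{thm:ocrs} requires. So $e$ is retained and safe with conditional probability at least $\frac k{4k+6k}=\frac1{10}$, and the expected reward is at least
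\[
\frac1{10}\sum_e\Ex\big[w_e\Pr[e\in O\mid w_e]\big]=\frac{\Gamma'}{10}.
\]
Finally, $\mathrm{OPT}\le\Gamma(1+\ln u)+\Gamma'\le(\ln u+11)\max(\Gamma,\Gamma'/10)$. We run the first algorithm if $\Gamma\ge\Gamma'/10$, and the second otherwise.
\end{proof}

\section{Contention Resolution over a Fixed Field}\label{sec:field}

This section proves Theorem~\ref{thm:field}. Throughout, $h=\lfloor k/2\rfloor\ge k/3$.

\subsection{The Impossibility Result}
Suppose that $\FF_q^b$ contains $2r$ vectors that are $k$-wise linearly independent. Use the instance of Section~\ref{sec:crs-limit} with $N=2r^2$, and plant distinct vectors of this family on the first $\min(|J|,2r)$ labels of $J$. Since $\Ex|J|\le r$, Lemmas~\ref{lem:moment} and~\ref{lem:plant}(b) bound the expected number of stray elements by $\Ex(|J|-2r)_++r^2/N\le\frac14+\frac12$. So \eqref{eq:limit} gives
\begin{equation}\label{eq:field-limit}
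\coff^q\le\frac{b+1}{r(1-q^{-r})}.
\end{equation}
By Lemma~\ref{lem:code}(ii), we may take $b=\lceil k(1+\log_q(2\eul u))\rceil$. Hence $\coff^q=O\big(\frac kr(1+\log_qu)\big)$.

\subsection{A Matching OCRS}
Let $\M$ be representable over $\FF_q$ and have rank at most $r$. The matroid $\M'$ of Lemma~\ref{lem:chain} is then representable too. We identify its elements with the vectors of a fixed representation, and all circuits below are circuits of $\M'$.

Call an element of a set $B$ \emph{clean} if it lies in no circuit of size at most $k$ contained in $B$. We use two facts about clean elements.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:few} If $\varepsilon\le\frac13$, then $B=A_\varepsilon$ has at most $\frac32\varepsilon^2\mu(E)$ unclean elements in expectation. This follows from $k$-wise independence and \eqref{eq:circuits}.
\item\label{f:distinct} Let $U\ne U'$ be $h$-sets of clean elements of $B$. A linear combination of $U$ with all coefficients nonzero cannot equal such a combination of $U'$. Otherwise $U\cup U'$ would be a dependent set of at most $k$ clean elements.
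\end{enumerate}

\begin{lemma}\label{lem:unsafe}
Suppose that $\lambda=\frac1{24}\log_qu\ge1$, and let $p=\lambda/u$. The expected number of unsafe elements of $A_p$ is at most $3k$.
\end{lemma}
\begin{proof}
Let $t=pr=k\lambda$, $\varepsilon=1/(3\lambda)$ and $\theta=p/\varepsilon=3\lambda^2/u$. Since $\sqrt u\ge2^{12\lambda}\ge6\lambda^2$, we have $2\theta\le u^{-1/2}\le 1$. Therefore
\begin{equation}\label{eq:theta}
\Big(\frac\theta{1-\theta}\Big)^h\le(2\theta)^h\le u^{-k/6}=q^{-4t}.
\end{equation}
Generate $S=A_p$ in two stages: first $B=A_\varepsilon$, and then $S=B_\theta$. Cleanness refers to $B$. Let $\mathcal D$ be the event that $|S|\le2t$ and at least $2h$ elements of $S$ are both clean and unsafe.

Suppose that $\mathcal D$ occurs. A uniformly random member of the space of linear dependencies of $S$ is nonzero on a given unsafe element with probability $1-1/q\ge\frac12$. So some dependency is nonzero on every element of some $h$-set $U\subseteq S$ of clean elements. It follows that $X=S\setminus U$ \emph{captures} $U$, meaning that the linear span of $X$ contains a combination of $U$ with all coefficients nonzero.

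Now fix $B$. By \ref{f:distinct}, a set $X$ captures at most $q^{|X|}$ different $h$-sets of clean elements. For each such $U\subseteq B\setminus X$,
\[
\Pr[S=X\cup U\mid B]=\Pr[S=X\mid B]\cdot\Big(\frac\theta{1-\theta}\Big)^h .
\]
Sum this over all $X\subseteq B$ with $|X|\le2t$ and all $U$ captured by $X$. With \eqref{eq:theta}, we obtain $\Pr[\mathcal D]\le q^{2t}q^{-4t}=q^{-2t}$.

The number of unsafe elements of $S$ is at most
\[
\#\{\text{unclean elements in }S\}+2h+|S|\cdot\one[|S|>2t]+2t\cdot\one[\mathcal D].
\]
By \ref{f:few}, the first term has expectation at most $\frac32\theta\varepsilon^2r=k/2$. The second term is at most $k$. The third has expectation at most $2$ by Lemma~\ref{lem:moment}, and the fourth has expectation at most $2tq^{-2t}\le1$. The total is at most $\frac32k+3\le3k$.
\end{proof}

To pass from this average bound to a guarantee for every element, we treat the exceptional elements separately. Gupta et al.\ \cite{GHKL} use such a split for uniform matroids.

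\begin{theorem}\label{thm:field-alg}
We have $\calm^q=\Omega\big(\frac kr(1+\log_qu)\big)$.
\end{theorem}
\begin{proof}
If $\log_qu<24$, this follows from Theorem~\ref{thm:ocrs}. Otherwise, take $p\le\frac13$ as in Lemma~\ref{lem:unsafe}, and let
\[
F=\big\{e:\Pr[e\text{ is unsafe}\mid e\in A_p]>\tfrac12\big\}.
\]
The lemma gives $\frac12p\,\mu(F)\le3k$. By Theorem~\ref{thm:ocrs}, there is a scheme for $\M|F$ with balance ratio at least $\frac k{24k/p+6k}\ge\frac p{26}$. Procedure~\ref{proc:greedy} with rate $p$ selects each $e\notin F$ with probability at least $\frac p2\mu_e$. Both guarantees hold against the almighty adversary. Choosing between the two schemes with a fair coin gives balance ratio at least $\frac p{52}=\frac{k\log_qu}{1248\,r}$.
\end{proof}

\subsection{The Leading Constant for Binary Matroids}

\begin{proof}[Proof of the last claim of Theorem~\ref{thm:field}]
Let $q=2$ and $k=r^{o(1)}$. The BCH construction gives $2^\ell-1$ vectors in $\FF_2^{h\ell+1}$ that are $(2h+1)$-wise linearly independent \cite{ABI,MS}. Taking $\ell=\lceil\log_2(2r+1)\rceil$ in \eqref{eq:field-limit} proves the upper bound.

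For the lower bound we verify the condition of Theorem~\ref{thm:dughmi}. After restricting the matroid, it suffices to consider $F=E$. Let $m=\mu(E)\le r$ and $\varepsilon=1/\log_2r$. If $m\le\varepsilon^2r$, then for large $r$ Theorem~\ref{thm:ocrs} gives
\[
\frac{\Ex[\rank(A)]}m\ge\frac k{4\varepsilon^2r+6k}\ge\frac{k\log_2r}r .
\]
Otherwise, let $B=A_\varepsilon$. By Lemma~\ref{lem:moment}, $|B|\ge\varepsilon m/2$ except with probability $4/(\varepsilon m)$. By \ref{f:few} and Markov's inequality, at most $\varepsilon m/4$ elements of $B$ are unclean, except with probability $6\varepsilon$. So with probability $1-o(1)$ there are $n\ge\varepsilon^3r/4$ clean elements. By \ref{f:distinct}, their $h$-subsets have distinct sums. The rank of $B$ in $\M'$, and hence the rank of $A$ in $\M$, is then at least
\[
\log_2\binom nh\ge h\log_2\frac nh\ge(1-o(1))\,h\log_2r .
\]
Dividing by $m\le r$ completes the proof.
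\end{proof}

\section{Open Questions}\label{sec:open}

We have not determined the leading constant of $\calm$ when $k$ is fixed and $r\to\infty$. Theorem~\ref{thm:crs}(c) places it between $k/4$ and $k-\frac12$. A natural candidate is $\max_{\lambda>0}\lambda\Pr[\mathrm{Poisson}(\lambda)<k]$, which corresponds to sampling at the best uniform rate. When $k$ is a fixed fraction of $r$, our additive error terms are comparable to the main terms, and the exact limiting ratios remain unknown.

There is also a computational question. Lemma~\ref{lem:chain} minimizes a sum over all independent sets. Can a decomposition with the same property, up to constants, be found in polynomial time from an independence oracle?

\end{document}
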